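\documentclass[11pt,reqno]{amsart}
\usepackage{amssymb}
\usepackage[margin=1in]{geometry}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}[section]
\newtheorem{prop}[lem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Rd}{\mathbb{R}^d}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Prob}{\mathbb{P}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Hb}{\overline H}
\newcommand{\cL}{\mathcal L}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator*{\esssup}{ess\,sup}
\DeclareMathOperator*{\essinf}{ess\,inf}

\begin{document}

\title[Improved error estimates for stochastic homogenization]{Improved error estimates for the stochastic homogenization of level-set convex Hamilton-Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider first-order Hamilton-Jacobi equations whose Hamiltonian is coercive, level-set convex and has a finite range of dependence. In every dimension, and for every $a<\frac14$, we bound the homogenization error by $\ep^a$ plus a one-sided term coming from the flat spot of the effective Hamiltonian. Armstrong, Cardaliaguet and Souganidis obtained the exponents $\frac15$ and $\frac18$ under a controllability hypothesis, which we remove. When their hypothesis holds, we reach $a=\frac14$ up to a logarithm and show that the flat spot term is sharp up to a logarithm. For the approximate cell problem we obtain every exponent below $\frac12$, uniformly up to the flat spot. An example in dimensions $d\geq3$ shows that the exponent for homogenization cannot exceed $\frac13$, even when the flat spot plays no role.
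\end{abstract}

\maketitle

\section{Introduction}

This paper concerns the solutions $u^\ep$ of
\begin{equation}\label{HJ}
u^\ep_t+H\Big(Du^\ep,\frac x\ep,\omega\Big)=0\quad\text{in }\Rd\times(0,\infty),\qquad u^\ep(\cdot,0)=u_0,
\end{equation}
for a stationary random Hamiltonian $H$ which is coercive and has convex sublevel sets in the gradient variable. In an ergodic medium, $u^\ep$ converges almost surely to the solution of a deterministic problem
\begin{equation}\label{HJh}
u_t+\Hb(Du)=0\quad\text{in }\Rd\times(0,\infty),\qquad u(\cdot,0)=u_0 .
\end{equation}
This is due to Souganidis~\cite{S} and Rezakhanlou and Tarver~\cite{RT} for convex $H$, and to Armstrong and Souganidis~\cite{AS} for level-set convex $H$.

Armstrong, Cardaliaguet and Souganidis~\cite{ACS} quantified this limit for media with a finite range of dependence. They assume the \emph{controllability} condition
\begin{equation}\label{cntl}
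H(p,y,\omega)\geq H(0,y,\omega)\quad\text{for all }p,y,\omega,\qquad \esssup_{\omega}H(0,0,\omega)=0,
\end{equation}
and, for the upper bound, the tail condition $\Prob[H(0,0,\cdot)>-\lambda]\geq c\lambda^\theta$ for small $\lambda>0$. Up to logarithms, their Theorem~5 reads
\begin{equation}\label{old}
-\ep^{\frac15}\lesssim u^\ep-u\lesssim\ep^{\frac18}+\ep^{\frac d{3d+\theta}}.
\end{equation}
Under the same hypotheses we prove, again up to logarithms, that
\begin{equation}\label{new}
-\ep^{\frac14}\lesssim u^\ep-u\lesssim\ep^{\frac14}+\ep^{\frac d{d+\theta}}.
\end{equation}
The last term is sharp, so \eqref{new} gives the optimal exponent for $|u^\ep-u|$ when $\theta\geq3d$.

We also dispense with \eqref{cntl}, a problem raised in~\cite{ACS} and again in~\cite{AC1}. For a general level-set convex Hamiltonian, \eqref{new} holds with any $a<\frac14$ in place of $\frac14$. The last term is then replaced by a modulus $\varrho$ which measures how quickly the critical value of $H$ in a large ball approaches $\min\Hb$.

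One might hope for the exponent $\frac12$ of the central limit theorem. This is essentially what we obtain for the approximate cell problem. It is false for \eqref{HJ}: for $d\geq3$ we construct a Hamiltonian, satisfying the hypotheses of~\cite{ACS} with $\theta=0$, for which the error is at least $\ep^{1/3}$ up to a logarithm. We do not close the gap between $\frac14$ and $\frac13$.

As far as we know, \eqref{old} is the best previous estimate for this class of equations. Armstrong and Cardaliaguet extended the theory to viscous equations~\cite{AC1}, with smaller exponents, and to positively homogeneous nonconvex equations~\cite{AC2}. Guo, Jing, Tran and Zhang~\cite{GJTZ} obtained the exponent $\frac12$ for convex Hamiltonians with a finite range of dependence in \emph{time}, a setting which excludes static random media. For rotationally invariant first-passage percolation, fluctuation exponents below $\frac12$ are now known~\cite{BSS,AB}. In periodic media the rate is $O(\ep^{1/3})$ in general~\cite{CDI} and $O(\ep)$ for convex $H$~\cite{TY}.

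We follow the plan of~\cite{ACS}, passing from the metric problem to the approximate cell problem and then to \eqref{HJ}. There are four new ingredients.

First, the martingale method of Kesten~\cite{K} and Zhang~\cite{Z}, as used in~\cite{ACS}, gives a bound which degenerates as the level $\mu$ decreases to $\min\Hb$. We run the martingale on a clock which counts both the cost already paid and the decrease in the expected remaining cost. This removes the degeneracy.

Second, without \eqref{cntl} a path may have negative cost. Using the bridge decomposition of Hammersley and Welsh~\cite{HW}, we show that, after subtracting a linear form, every path of length $n\geq1$ costs at least $-C\sqrt n$. This is enough to start an iteration, based on Talagrand's inequality~\cite{T}, which ends with fluctuations of order $n^{1/2+o(1)}$.

Third, the approximate cell problem only requires a bound on the bias of the point-to-plane cost. We obtain one by a superadditivity argument in the spirit of Alexander~\cite{A} and~\cite{ACS}, and so avoid the loss incurred in passing from planes to points.

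Fourth, we replace $H$ by $H\vee\min\Hb$ directly in the time-dependent equation. The flat spot then contributes additively, and its exponent is not reduced by the perturbed test function argument.

\subsection*{Outline of the paper}
Section~\ref{MR} contains the hypotheses and results, and Section~\ref{Pre} the background material. The fluctuations and the bias of the metric problem are treated in Sections~\ref{Fl} and~\ref{Bi}. The upper bounds on the error are proved in Sections~\ref{Ce} and~\ref{Ho}, and the lower bounds in Section~\ref{Lo}.

\subsection*{Notation and conventions}
We write $B(x,r)$ for an open ball, $B_r=B(0,r)$ and $Q_T=\overline B_T\times[0,T]$. Unless stated otherwise, the constants $C,c>0$ depend only on $d$, the law of $H$ and the parameters $K$ and $a$ of the theorems. We usually suppress $\omega$. Differential inequalities are understood in the viscosity sense~\cite{CIL}.

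\section{Hypotheses and main results}\label{MR}

\subsection{The hypotheses}
We take $\Omega$ to be a translation invariant Borel set of continuous Hamiltonians $H(p,y)$, with the topology of locally uniform convergence. Let $\mathcal G(U)$ be the $\sigma$-algebra generated by $H(p,y)$ for $p\in\Rd$ and $y\in U$. The following assumptions are in force throughout.
\begin{enumerate}
\item[(H1)] The law of $H$ is invariant under translations in $y$, and $\mathcal G(U)$ and $\mathcal G(V)$ are independent whenever $\dist(U,V)\geq1$.
\item[(H2)] On each set $B_R\times\Rd$, the function $H$ is bounded, uniformly continuous, and Lipschitz in $p$, all uniformly in $\omega$.
\item[(H3)] $H(p,y)\to\infty$ as $|p|\to\infty$, uniformly in $(y,\omega)$.
\item[(H4)] The sets $S_\mu(y):=\{p:H(p,y)\leq\mu\}$ are convex.
\end{enumerate}
These are the hypotheses of~\cite{ACS}, without \eqref{cntl} and without the strengthened form of (H4) used there.

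The \emph{critical value} of a ball $U$ is
\[
H_*(U):=\inf\big\{\mu:\ H(Dw,y)\leq\mu\text{ a.e. in }U\text{ for some Lipschitz }w\big\}.
\]
By dilation and mollification it suffices to consider polynomials $w$ with rational coefficients, so $H_*(U)$ is $\mathcal G(U)$-measurable. It increases with $U$. The limit $\Hb_*:=\lim_{R\to\infty}H_*(B_R)$ is translation invariant, hence almost surely constant, and it equals $\min\Hb$ (see Section~\ref{Pre}). We set
\begin{equation}\label{rho}
\varrho(\ep):=\inf\Big\{\lambda\geq\ep:\ \Prob\big[H_*(B_{\lambda/\ep})>\Hb_*-\lambda\big]\geq\tfrac12\Big\}.
\end{equation}
This function is nondecreasing, tends to $0$ with $\ep$, and satisfies $\varrho(t\ep)\leq t\varrho(\ep)$ for $t\geq1$. A ball of large radius $r$ contains $cr^d$ unit balls at mutual distance at least one. Therefore $\varrho(\ep)\leq C\ep^{d/(d+\theta)}$ for $\ep\leq1$ provided that
\begin{equation}\label{tail}
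\Prob\big[H_*(B_1)>\Hb_*-\lambda\big]\geq c\lambda^\theta\quad\text{for all small }\lambda>0 .
\end{equation}
Under \eqref{cntl} we have $H_*(U)=\sup_UH(0,\cdot)$ and $\Hb_*=0$, so the tail condition of~\cite{ACS} implies \eqref{tail}.

\subsection{The main results}
Every exponent $a\in(\frac16,\frac14)$ is called \emph{admissible}. If \eqref{cntl} holds or $d=1$, then $a=\frac14$ is also admissible, and the constant $N$ below may be taken equal to $1$.

We begin with the bounded solution $v^\delta=v^\delta(y;p)$ of the approximate cell problem
\begin{equation}\label{acp}
\delta v^\delta+H(p+Dv^\delta,y)=0\quad\text{in }\Rd .
\end{equation}

\begin{thm}[The approximate cell problem]\label{Tcell}
Let $K\geq1$ and let $a$ be admissible. There exist $C,N\geq1$ such that, for $0<\delta\leq\frac13$ and $s\geq|\log\delta|$, the following holds with probability at least $1-e^{-s}$. For all $|p|\leq K$ and $|y|\leq\delta^{-3}$,
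\[
-E-C\varrho(s^{1/d}\delta)\leq-\delta v^\delta(y;p)-\Hb(p)\leq E,\qquad E:=C(s^N\delta)^{2a}|\log\delta| ,
\]
and the term containing $\varrho$ may be omitted when $\Hb(p)\geq\Hb_*+E$.
\end{thm}

The corresponding exponents in \cite[Theorem~3]{ACS}, uniformly in $p$, are $\frac13$ for the upper bound and $\frac16\wedge\frac d{d+\theta}$ for the lower bound.

\begin{thm}[The homogenization error]\label{Thom}
Let $K\geq1$ and let $a$ be admissible. There exist $C,N\geq1$ such that, for $0<\ep\leq\frac13$ and $s\geq|\log\ep|$, the following holds with probability at least $1-e^{-s}$. For every $K$-Lipschitz $u_0$,
\[
-C(s^N\ep)^a|\log\ep|\leq u^\ep-u\leq C(s^N\ep)^a|\log\ep|+C\varrho(s^{1/d}\ep)\quad\text{in }Q_1.
\]
\end{thm}

\begin{thm}[The almost sure rate]\label{Trate}
Let $K\geq1$ and $a<\frac14$. Almost surely, for every $T\geq1$, all sufficiently small $\ep$ and every $K$-Lipschitz $u_0$,
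\[
-\ep^a\leq u^\ep-u\leq\ep^a+CT\varrho\big(\ep|\log\ep|^{1/d}\big)\quad\text{in }Q_T.
\]
If \eqref{cntl} holds, then $\ep^a$ may be replaced by $CT\ep^{1/4}|\log\ep|^{5/4}$. If \eqref{tail} holds, then the last term is at most $CT(\ep^d|\log\ep|)^{1/(d+\theta)}$.
\end{thm}

The last result limits the room for improvement.

\begin{thm}[Lower bounds]\label{Tlow}
\leavevmode
\begin{enumerate}
\item[(i)] Let $H$ be any Hamiltonian satisfying \eqref{cntl}, and let $u_0=0$. For all small $\ep$,
\[
\Prob\big[u^\ep(0,1)-u(0,1)\geq c\varrho(\ep)-C\ep\big]\geq\tfrac14 .
\]
\item[(ii)] If $d\geq3$, there exist a Hamiltonian with $H\geq H(0,\cdot)=0$, so that $\varrho(\ep)=\ep$, and a Lipschitz $u_0$ such that, almost surely and for all small $\ep$,
\[
u^\ep(e_1,1)-u(e_1,1)\geq c\,\ep^{1/3}|\log\ep|^{-4/3}.
\]
\end{enumerate}
\end{thm}

\subsection{Examples}
The Hamiltonian $H=\frac12|p|^2-b(y)\cdot p$ is singled out in~\cite{ACS} as violating \eqref{cntl}. Our theorems apply to it whenever $b$ is bounded, uniformly continuous and satisfies (H1). Here $-\frac12\inf_U|b|^2\leq H_*(U)\leq0$. So if $b$ has a zero in $B_1$ with positive probability, then \eqref{tail} holds with $\theta=0$, and the error is $O(\ep^a)$ for every $a<\frac14$.

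Next let $\{y_i\}$ be a Poisson process with independent marks $\xi_i\in[0,1]$ such that $\Prob[\xi_i<\lambda]=\lambda^\theta$, where $\theta>0$. Set
\[
H=|p|-V(y),\qquad V(y)=1\wedge\min_i\big(\xi_i+(8|y-y_i|-1)_+\big).
\]
The hypotheses of~\cite{ACS} hold with this $\theta$, and $\varrho(\ep)$ is comparable to $\ep^{d/(d+\theta)}$. By Theorem~\ref{Tlow}(i), the last exponent in \eqref{new} is optimal.

Finally, if $d=1$ and $H=|p|/b(y)$ with $1\leq b\leq2$, then $v^\delta(0;1)=-\int_0^\infty\exp(-\delta\int_{-r}^0b)\,dr$. When the central limit theorem for $b$ is nondegenerate, $\delta v^\delta(0;1)$ fluctuates at order $\delta^{1/2}$. Thus no exponent above $\frac12$ in Theorem~\ref{Tcell} can hold in all dimensions.

\section{Preliminaries}\label{Pre}

\subsection{Costs and paths}
A \emph{path} is a polygonal curve $\gamma$. Its length is $|\gamma|$, and $\Delta\gamma$ is its final point minus its initial point. A \emph{cost} is a random function $J(q,y)$ with the following properties. It is a Borel function of $(q,y,H(\cdot,y))$, it is positively homogeneous of degree one in $q$ and upper semicontinuous in $(q,y)$, it satisfies $|J|\leq A|q|$ for a constant $A\geq1$, and
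\[
\cL(\gamma):=\int J(\dot\gamma,\gamma)\,dt
\]
is nonnegative for every closed path. A cost need not be stationary.

Let $m(x,y)$ be the infimum of $\cL$ over paths from $x$ to $y$. Then $m(x,x)=0$, the triangle inequality holds, and $m$ is $A$-Lipschitz in each variable. By Fatou's lemma, $\cL$ is upper semicontinuous in the vertices of the path. Hence an infimum over paths in an open set $U$ may be restricted to a countable family, and it is $\mathcal G(U)$-measurable.

For $\kappa\geq0$ we write $\cL^\kappa$ and $m^\kappa$ for the quantities associated with $J^\kappa:=J+\kappa|q|$. If $\gamma$ joins $x$ to $y$, then $\cL(\gamma)\geq-A|x-y|$, so
\begin{equation}\label{length}
\cL^\kappa(\gamma)\leq m^\kappa(x,y)+1\quad\text{implies}\quad\kappa|\gamma|\leq(2A+\kappa)|x-y|+1 .
\end{equation}

\subsection{The metric problem and the effective Hamiltonian}
Subtracting a constant from $H$ and discarding an invariant null set, we assume that $H_*(B_R)\uparrow0$ for every $\omega$. For $\mu>0$ the sets $S_\mu(y)$ are then nonempty. Their support functions
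\[
J_\mu(q,y):=\max\{p\cdot q:p\in S_\mu(y)\}
\]
are upper semicontinuous. By (H2) and (H3), for $0<\mu\leq\nu$ in a bounded range,
\begin{equation}\label{mono}
|J_\mu|\leq A|q|\qquad\text{and}\qquad J_\nu\geq J_\mu+c(\nu-\mu)|q| .
\end{equation}

For a Lipschitz function $w$ on an open set $U$, the inequality $H(Dw,y)\leq\mu$ holds in the viscosity sense if and only if it holds almost everywhere. This follows from (H4) by mollification. It is also equivalent to
\begin{equation}\label{dual}
w(y)-w(x)\leq\cL_\mu(\gamma)\quad\text{for every path }\gamma\subseteq U\text{ from }x\text{ to }y .
\end{equation}
To get \eqref{dual}, mollify $w$. For the converse, differentiate along short segments. Both directions use the upper semicontinuity of $J_\mu$. Since subsolutions exist in every ball, \eqref{dual} shows that $J_\mu$ is a cost.

Put $M_\mu(z):=\E\,m_\mu(0,z)$ and
\[
\overline S_\mu:=\{p:\ p\cdot z\leq M_\mu(z)\text{ for all }z\},\qquad\Hb(p):=\inf\{\mu>0:p\in\overline S_\mu\}.
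\]
As $M_\mu$ is subadditive and Lipschitz, $\overline S_\mu$ is the nonempty compact convex set with support function $\lim_{t\to\infty}M_\mu(tz)/t=\inf_{t>0}M_\mu(tz)/t$. This is the formula for $\Hb$ from~\cite{AS}, and we take it as the definition. By \eqref{mono}, $\Hb$ is coercive and locally Lipschitz, and clearly $\min\Hb=0$.

Translating $H$ in $p$ changes $u^\ep$ and $u$ by the same linear function and $K$ by a constant. We may therefore assume that $\Hb(0)=0$, that is,
\begin{equation}\label{Mpos}
M_\mu\geq0\quad\text{for all }\mu>0 .
\end{equation}
Under \eqref{cntl} these normalizations already hold, and $J_\mu\geq c\mu|q|$.

\subsection{Facts about viscosity solutions}
For bounded $p,p'$ we have the standard estimates (see \cite[Section~3.2]{ACS})
\begin{equation}\label{vbounds}
|\delta v^\delta|\leq C,\qquad|Dv^\delta|\leq C,\qquad|\delta v^\delta(y;p)-\delta v^\delta(y;p')|\leq C|p-p'| .
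\end{equation}
The functions $u^\ep$ and $u$ are $L$-Lipschitz on $\Rd\times[0,\infty)$, with $L\leq C$.

We use \emph{local comparison} in the following form. For each $L'$ there is $R_0$, independent of $\ep$, such that an $L'$-Lipschitz subsolution and an $L'$-Lipschitz supersolution of the equation in \eqref{HJ} on $B_{R_0}\times(0,1)$ are ordered in $Q_1$ if they are ordered at $t=0$. To see this, add a smoothed version of $(|x|+Ct-1-C)_+$ to the supersolution and compare on the cylinder.

We also use test functions with a corner. If $w$ is a subsolution of $F(Dw,x)\leq0$ and $w-\phi-r|x-x_0|$ has a local maximum at $x_0$, with $\phi\in C^1$, then
\begin{equation}\label{corner}
F(D\phi(x_0)+q,x_0)\leq0\quad\text{for some }|q|\leq r .
\end{equation}
This follows by making the maximum strict and smoothing the corner. The same applies to supersolutions and to time-dependent equations.

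\subsection{Concentration inequalities}
The maximal form of Azuma's inequality states that a martingale with increments bounded by $b$ satisfies $\Prob[\max_{j\leq n}|Z_j-Z_0|>r]\leq2\exp(-r^2/2nb^2)$.

Talagrand's inequality \cite[Theorem~4.1.1]{T} concerns a vector $\xi$ with finitely many independent coordinates, which for us take values in Polish spaces. For a compact set $\mathcal A$, let
\[
d_T(\xi,\mathcal A):=\sup_{\alpha_j\geq0,\ \sum\alpha_j^2=1}\ \min_{\xi'\in\mathcal A}\ \sum_{j:\,\xi_j\neq\xi_j'}\alpha_j .
\]
Then
\begin{equation}\label{tal}
\Prob[\xi\in\mathcal A]\;\Prob[d_T(\xi,\mathcal A)\geq t]\leq e^{-t^2/4}.
\end{equation}

\section{The fluctuations of the metric problem}\label{Fl}

Fix an admissible $a$ and define $\sigma\in[0,1)$ by $a=1/(4+2\sigma)$. For the cost $J=J_\mu$, write $M^\kappa(z):=\E\,m^\kappa(0,z)$. This section is devoted to the following estimate, whose constants do not degenerate as $\mu\to0$.

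\begin{prop}\label{fluct}
There exist $C,N\geq1$ such that, for $0<\mu\leq K$, $0\leq\kappa\leq K$, $0<\eta\leq1$, $R\geq3$ and $s\geq\log(R/\eta)$, the following holds with probability at least $1-e^{-s}$. For all $x,y\in B_R$,
\[
m^{\kappa+\eta}(x,y)\geq M^\kappa(y-x)-Cs^N\eta^{-1-\sigma},\qquad m^\kappa(x,y)\leq M^{\kappa+\eta}(y-x)+Cs^N\eta^{-1-\sigma}.
\]
If \eqref{cntl} holds or $d=1$, then $N=1$.
\end{prop}

\subsection{An exploration martingale}

\begin{lem}\label{clock}
Let $J$ be a cost. Suppose that, for some $a_0>0$ and $G\geq1$, almost surely every path satisfies $\cL(\gamma)\geq a_0|\gamma|-G$. Let $m=m(x,y)$ and $M=\E m$. For $s\geq1$, with probability at least $1-e^{-s}$,
\begin{equation}\label{clockeq}
|m-M|\leq C\sqrt{Gs(M_++Gs)} .
\end{equation}
Here $C$ depends only on $d$ and $A$. The same bound holds with $m_+$ in place of $M_+$.
\end{lem}

\begin{proof}
The last assertion follows because \eqref{clockeq} implies $M_+\leq2m_++CGs$. We may assume that $x=0$ and $|y|_\infty>5$.

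\emph{Step 1. The exploration.} For a finite set $X\subseteq\Z^d$, let $D_X$ be the distance to $X$ in the norm $|\cdot|_\infty$, and put $V(X)=\{D_X<2\}$. Let $t(X)$ be the infimum of $\cL$ over paths in $V(X)$ from $0$ to a lattice point $z$ with $D_X(z)=1$. Start from $X_0=\{0\}$, and obtain $X_{k+1}$ by adding to $X_k$ the lexicographically first $z$ which realizes $t(X_k)$. Set $T_k=0\vee\max_{i\leq k}t(X_i)$. We freeze the process at the first index $k_*$ with $D_{X_k}(y)\leq5$. In particular $D_{X_k}(y)>4$ for all $k$.

For each point of $X_{k+1}$, the infimal cost of reaching it from $0$ inside $V(X_k)$ is at most $T_k$. Hence $T_0\leq C$ and $0\leq T_{k+1}-T_k\leq C$. Writing $m(X,y)=\min_{z\in X}m(z,y)$, we claim that
\begin{equation}\label{split}
T_k+m(X_k,y)-CG\leq m\leq T_k+m(X_k,y).
\end{equation}
The upper bound is the triangle inequality. For the lower bound, take a path from $0$ to $y$, and for $i\leq k$ let $x_i$ be its first point with $D_{X_i}=1$. A nearest lattice point $z$ to $x_i$ has $D_{X_i}(z)=1$, and the segment $[x_i,z]$ lies in $V(X_i)$. So the arc up to $x_i$ costs at least $t(X_i)-C$. Since $x_i$ precedes $x_k$ and every arc costs at least $-G$, the arc up to $x_k$ costs at least $T_k-CG$. The rest costs at least $m(X_k,y)-C$. This proves \eqref{split}.

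It follows that $a_0|z|\leq T_k+G\leq A|y|+CG$ for $z\in X_k$. Thus $k_*$ is bounded by a deterministic constant.

\emph{Step 2. The conditional expectations.} Let $\mathcal F_k$ be generated by $(X_i,T_i)_{i\leq k}$. By construction, if $F\in\mathcal F_k$ and $X$ is deterministic, then $F\cap\{X_k=X\}\in\mathcal G(V(X))$.

Let $Y(X)$ be the infimum of $\cL$ over paths in $\{D_X>3\}$ which start in $\{3<D_X<4\}$ and end at $y$. By (H1), it is independent of $\mathcal G(V(X))$. Cutting a path at its last visit to $\{D_X=7/2\}$ shows that $Y(X)-G\leq m(X,y)$, and clearly $m(X,y)\leq Y(X)+C$. With $\phi(X):=\E\,m(X,y)$, we deduce from \eqref{split} that
\begin{equation}\label{cond}
\big|\E[m\,|\,\mathcal F_k]-T_k-\phi(X_k)\big|\leq CG .
\end{equation}

\emph{Step 3. The clock.} The sequence $\phi(X_k)$ starts at $M$, stays above $-G$, and decreases by an amount in $[0,C]$ at each step. Therefore
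\[
\zeta_k:=T_k+\big(M-\phi(X_k)\big)
\]
is a sum of two nondecreasing sequences, and $\zeta_0$ and its increments are at most $C$. By \eqref{cond}, the martingale $\E[m|\mathcal F_k]$ changes by at most $\zeta_l-\zeta_k+CG$ between the times $k\leq l$.

Let $\tau_j=k_*\wedge\min\{k:\zeta_k\geq jG\}$. By optional stopping, $Z_0:=M$ and $Z_j:=\E[m|\mathcal F_{\tau_j}]$, $j\geq1$, form a martingale with increments at most $CG$. For large $j$ we have $\tau_j=k_*$. Since $|m(X_{k_*},y)|+|\phi(X_{k_*})|\leq C$, it then follows from \eqref{split} and \eqref{cond} that $|Z_j-m|\leq CG$.

Suppose that $|m-M|>r+CG$, and let $j$ be the first index with $|Z_j-M|>r$. If $j\geq2$, then $\tau_{j-1}<k_*$. Using \eqref{cond} and $\phi\geq-G$, we get
\[
(j-1)G\leq\zeta_{\tau_{j-1}}\leq Z_{j-1}+M+CG\leq2M+r+CG .
\]
Hence $j\leq C(M_++r+G)/G$, and Azuma's inequality gives
\[
\Prob\big[|m-M|>r+CG\big]\leq2\exp\Big(-\frac{r^2}{CG(M_++r+G)}\Big).
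\]
This implies \eqref{clockeq}.
\end{proof}

\subsection{A lower bound on the cost of a path}
The next two lemmas are needed only when \eqref{cntl} fails.

\begin{lem}\label{bridge}
Let $d\geq2$ and let $J$ be a stationary cost. There is a deterministic $p_0$, with $|p_0|\leq A$, such that almost surely every path satisfies
\[
\cL(\gamma)\geq p_0\cdot\Delta\gamma-CA\big(1+\sqrt{|\gamma|}\big),
\]
where $C$ is a universal constant.
\end{lem}

\begin{proof}
A path from $x$ to $y$ is a \emph{forward bridge} if its first coordinate stays in $[x_1-1,y_1+1]$, and a \emph{backward bridge} if it stays in $[y_1-1,x_1+1]$. Let $\underline\cL(\gamma)=\essinf\cL(\gamma)$, which is translation invariant.

\emph{Step 1.} We show that any bridges $\gamma^1,\dots,\gamma^k$ satisfy
\begin{equation}\label{loop}
\sum_i\big(\underline\cL(\gamma^i)+6A\big)+A\Big|\sum_i\Delta\gamma^i\Big|\geq0 .
\end{equation}
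Concatenate translates of the forward bridges in the list, following each by the step $3e_1$, and repeat this pattern $n$ times. The bridges in this chain are at mutual distance at least one. Place the chain so that it ends at $0$. Form a second chain from the remaining bridges, with steps $-3e_1$, and start it at $(0,r\nu)\in\R\times\R^{d-1}$, where $|\nu|=1$.

Uniformly in $n$, the two chains stay within a bounded distance of half-lines $\{(t,tb):t\leq0\}$ and $\{(t,tb'+r\nu):t\leq0\}$. Choose $\nu$ with $\nu\cdot(b'-b)\leq0$. Then the chains are at distance at least one from each other if $r$ is large, independently of $n$. If one of the chains is empty, there is nothing to arrange.

The costs of all the bridges are now independent. With positive probability, each is within $1/n$ of its essential infimum. Join the chains into a closed path by two segments, of total length at most $n(|\sum\Delta\gamma^i|+3k)+2r$. All connecting segments cost at most $A$ per unit length, and the closed path has nonnegative cost. Dividing by $n$ and letting $n\to\infty$ gives \eqref{loop}.

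\emph{Step 2.} Let $f(z)$ be the infimum of $\sum_i(\underline\cL(\gamma^i)+6A)+A|z-\sum_i\Delta\gamma^i|$ over all finite lists of bridges, including the empty one. This function is subadditive and $A$-Lipschitz, and $f(0)=0$ by \eqref{loop}. So $\lim_{t\to\infty}f(tz)/t$ is sublinear and lies below $f$. It dominates a linear form $p_0\cdot z$ with $|p_0|\leq A$. Consequently, almost surely,
\begin{equation}\label{onebridge}
\cL(\gamma)\geq p_0\cdot\Delta\gamma-6A\quad\text{for every bridge with rational vertices.}
\end{equation}

\emph{Step 3.} We decompose a path with rational vertices as in~\cite{HW}. The height of a vertex is the integer part of its first coordinate. Cut the path at a vertex of minimal height. Cut the later part at its last vertex of maximal height, cut what remains at its last vertex of minimal height, and continue alternately. Each piece is a bridge. From the second piece on, the absolute height differences are strictly decreasing integers, and a piece with height difference $j$ has length at least $j-1$. So there are at most $C(1+\sqrt{|\gamma|})$ pieces.

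Treat the earlier part in the same way, going backward, and sum \eqref{onebridge}. The bound extends to all paths by the upper semicontinuity of $\cL$.
\end{proof}

\subsection{Improving the estimate by iteration}
For a cost $J$, define the upper quantile
\[
\widehat m_s(x,y):=\inf\{r:\Prob[m(x,y)>r]\leq e^{-s}\}.
\]
Thus $\Prob[m>\widehat m_s]\leq e^{-s}\leq\Prob[m\geq\widehat m_s]$.

\begin{lem}\label{iter}
Let $\mathcal K$ be the class of costs such that $|J|\leq A|q|$ and, almost surely, $\cL(\gamma)\geq-A(1+\sqrt{|\gamma|})$ for every path. For each $\beta>0$ there exist $C$ and $N$, depending only on $d,A,\beta$, with the following property. Let $J\in\mathcal K$, $x,y\in\Rd$, $n\geq3$, $k\geq1$ and $s\geq\log n$. Outside an event of probability at most $e^{-s}$, every path from $x$ to $y$ with $|\gamma|\leq n$ and $\cL(\gamma)\leq k\sqrt n$ satisfies
\[
\cL(\gamma)\geq\widehat m_s(x,y)-Cs^Nk^\beta\sqrt n .
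\]
\end{lem}

\begin{proof}
We prove the statement for $\beta=\frac12$, and then show that if it holds for some $\beta\leq\frac12$, it holds for $3\beta/4$. Write $\widehat m=\widehat m_s(x,y)$. We may assume that $k\leq A\sqrt n$, and we need only consider paths with $\cL(\gamma)\leq\widehat m$.

\emph{Step 1. The case $\beta=\frac12$.} Let $\kappa=n^{-1/2}$ and $\Phi(z)=\E\,m^\kappa(x,z)$. Lemma~\ref{clock} applies to $J^\kappa$ with $G=C\sqrt n$. By a union bound over lattice points and Lipschitz continuity, outside an event of probability $e^{-2s}$,
\[
|m^\kappa(x,z)-\Phi(z)|\leq C\sqrt{Gs\big(m^\kappa(x,z)_++Gs\big)}\quad\text{whenever }|z-x|\leq n .
\]
We work outside this event. Let $\gamma$ be a path as above. All its arcs cost at least $-C\sqrt n$, so all its initial arcs cost at most $Ck\sqrt n$. Since $\cL^\kappa$ and $\cL$ differ by at most $\sqrt n$ on these arcs,
\begin{equation}\label{apriori}
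|m^\kappa(x,z)-\Phi(z)|\leq Cs\sqrt{kn}\quad\text{for every }z\in\gamma .
\end{equation}
In particular $\Phi(y)\leq Csk\sqrt n$. As $m\leq m^\kappa$, \eqref{clockeq} yields $\widehat m\leq\Phi(y)+Cs\sqrt{kn}$. Hence
\begin{equation}\label{base}
\widehat m\leq m^\kappa(x,y)+Cs\sqrt{kn}\leq\cL(\gamma)+C's\sqrt{kn},
\end{equation}
which is the statement for $\beta=\frac12$.

\emph{Step 2. The function $\Phi$ almost increases along $\gamma$.} By \eqref{base} and $\cL(\gamma)\leq\widehat m$, the path $\gamma$ minimizes $\cL^\kappa$ up to an error $Cs\sqrt{kn}$. The same is then true of its initial arcs. So \eqref{apriori} gives $|\cL(\gamma|_{[0,t]})-\Phi(\gamma(t))|\leq Cs\sqrt{kn}$. Put $w=C_1s\sqrt{kn}$, with $C_1$ large. For $t\leq t'$,
\begin{equation}\label{almost}
\Phi(\gamma(t'))\geq\Phi(\gamma(t))-w,\qquad\cL(\gamma|_{[t,t']})\leq\Phi(\gamma(t'))-\Phi(\gamma(t))+w ,
\end{equation}
and $|\Phi|\leq C\sqrt k\,w$ on $\gamma$.

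\emph{Step 3. Independent layers.} The deterministic function $\Phi$ is $(A+1)$-Lipschitz. For integers $0\leq i<\lceil\sqrt n\rceil$, consider the closed sets
\[
F_i:=\big\{z:\ \Phi(z)\in w\Z+(A+1)[2i,2i+1]\big\}.
\]
They are disjoint, so $\gamma$ has length at most $\sqrt n$ in one of them.

We make the following construction for each $i$. The complement of $F_i$ is a union of \emph{layers} $U_j$, each the preimage under $\Phi$ of an open interval of length less than $w$. Distinct layers are at distance at least one. Hence the restrictions $\xi_j$ of $H$ to the layers are independent. Only $C\sqrt k$ layers meet $\{|\Phi|\leq C\sqrt k\,w\}$, and we merge the others into a single coordinate of $\xi$.

Let $\widetilde J$ equal $A|q|$ on $F_i$ and $J$ elsewhere. Then $\widetilde J\geq J$, so $\widetilde J\in\mathcal K$. Moreover, $\widetilde J$ is determined by $\xi$. Let $\widetilde\cL$ and $\widetilde m$ be the associated quantities, and let $r(z,z')$ be the upper quantile of $\widetilde m(z,z')$ with parameter $Cs$.

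Below, $z$ and $z'$ range over the lattice points of $B(x,n+\sqrt d)$, and $n'$ over the integers in $[3,Cn]$. We apply the induction hypothesis to $\widetilde J$ with the parameters $n'$, $6w/\sqrt{n'}$ and $Cs$. By a union bound, each of the following fails with probability at most $e^{-3s}$:
\begin{enumerate}
\item[(a)] $\widetilde m(z,z')\leq r(z,z')$ for all $z,z'$;
\item[(b)] for all $z,z',n'$, every path from $z$ to $z'$ of length at most $n'$ with $\widetilde\cL\leq6w$ satisfies $\widetilde\cL\geq r(z,z')-Cs^Nw^\beta(n')^{(1-\beta)/2}$.
\end{enumerate}
The event that (a) holds and $\widetilde m(x,y)\geq\widehat m$ has probability at least $e^{-s}-e^{-3s}$. Take a compact subset of it with probability at least $e^{-s}/2$, and let $\mathcal A$ be its image under $\xi$. By \eqref{tal}, outside an event of probability $e^{-3s}$,
\begin{enumerate}
\item[(c)] $d_T(\xi,\mathcal A)\leq C\sqrt s$.
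\end{enumerate}
From now on we assume (b) and (c) for every $i$. The total probability discarded is at most $e^{-2s}+2ne^{-3s}\leq e^{-s}$.

\emph{Step 4. Repairing the path.} Choose $i$ such that $\gamma$ has length at most $\sqrt n$ in $F_i$. For each layer met by $\gamma$, let $I_j$ be the smallest closed time interval containing all visits to $U_j$, and let $n_j$ be the length of $\gamma|_{I_j}$. By \eqref{almost}, during $I_j$ the value of $\Phi$ stays within $w$ of the interval defining $U_j$. This has two consequences. Each time belongs to at most four of the $I_j$, so $\sum n_j\leq4n$. Also, each arc of $\gamma|_{I_j}$ satisfies $\widetilde\cL\leq4w+2A\sqrt n\leq5w$.

Let $\alpha_j=C_2s^Nw^\beta(1+n_j)^{(1-\beta)/2}$ for the layers met by $\gamma$, and $\alpha_j=0$ for the other coordinates. At most $C\sqrt k\leq Cn$ of these weights are nonzero. By H\"older's inequality,
\[
\Big(\sum_j\alpha_j^2\Big)^{1/2}\leq Cs^Nw^\beta k^{\beta/4}n^{(1-\beta)/2}\leq Cs^{N+\beta}k^{3\beta/4}\sqrt n .
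\]
By (c), there is $\xi'\in\mathcal A$ such that the set $D$ of layers met by $\gamma$ with $\xi_j\neq\xi_j'$ satisfies
\[
\sum_{j\in D}\alpha_j\leq Cs^{N+1}k^{3\beta/4}\sqrt n .
\]

Partition $\bigcup_{j\in D}I_j$ into intervals $I_j'\subseteq I_j$, some possibly empty, by ordering the $I_j$ by their left endpoints. Outside these intervals, the $\widetilde J$-cost of $\gamma$ is the same for $\xi$ and $\xi'$. Extend $\gamma|_{I_j'}$ by short segments to lattice points $z,z'$, and apply (b) for $\xi$ and (a) for $\xi'$. We find that, in the environment $\xi'$, the value of $\widetilde m$ between the endpoints of this arc is at most $\widetilde\cL(\gamma|_{I'_j};\xi)+\alpha_j$, provided that $C_2$ is large. By the triangle inequality,
\[
\widehat m\leq\widetilde m(x,y;\xi')\leq\widetilde\cL(\gamma;\xi)+\sum_{j\in D}\alpha_j\leq\cL(\gamma)+Cs^{N+1}k^{3\beta/4}\sqrt n .\qedhere
\]
\end{proof}

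\begin{proof}[Proof of Proposition~\ref{fluct}]
Fix $x,y$, and let $\widehat m$ be the upper quantile of $m^\kappa(x,y)$ with parameter $s'$. We claim that, for $n\geq3$ and $s'\geq\log n$, outside an event of probability $e^{-s'}$,
\begin{equation}\label{short}
\cL^\kappa(\gamma)\geq\widehat m-C(s')^{N_0}n^{(1+\beta)/2}\quad\text{for all }\gamma\text{ from }x\text{ to }y\text{ with }|\gamma|\leq n .
\end{equation}
Here $\beta>0$ is arbitrary and $N_0=N_0(\beta)$. If \eqref{cntl} holds or $d=1$, then $\beta=0$ and $N_0=\frac12$.

We may assume that $|x-y|\leq n$. Under \eqref{cntl}, the claim follows from Lemma~\ref{clock} with $G=1$, or from $|m^\kappa|\leq Cn$ if $s'\geq n$. If $d=1$, then $m^\kappa(x,y)$ is the cost of the segment, since closed paths have nonnegative cost. The claim then follows from Azuma's inequality, applied separately to the even and the odd unit intervals. In the remaining case, note that \eqref{short} is unchanged if a linear form is subtracted from $J^\kappa$. After subtracting the one from Lemma~\ref{bridge} and enlarging $A$, we apply Lemma~\ref{iter} with $k=A\sqrt n$.

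Now let $x,y\in B_{R+\sqrt d}$ and $s'=C_1s$, with $C_1$ large. By \eqref{length}, almost minimizing paths for $m^{\kappa+\eta}(x,y)$ have length at most $CR/\eta$. Use \eqref{short} for all dyadic $n$ up to this size. Outside an event of probability $e^{-s'/2}$, we obtain
\[
m^\kappa(x,y)\leq\widehat m\leq m^{\kappa+\eta}(x,y)+C+\sup_{n>0}\Big(Cs^{N_0}n^{\frac{1+\beta}2}-\frac{\eta n}2\Big).
\]
The supremum is at most $Cs^{2N_0/(1-\beta)}\eta^{-(1+\beta)/(1-\beta)}$, and we choose $\beta$ so that $(1+\beta)/(1-\beta)\leq1+\sigma$. Since $m^\kappa$, $m^{\kappa+\eta}$ and $\widehat m$ are all $O(R)$, the same two inequalities hold for the expectations, up to an additive constant. Combining them gives the proposition for the pair $(x,y)$. We conclude by a union bound over lattice pairs and Lipschitz continuity.
\end{proof}

\section{The bias of the metric problem}\label{Bi}

\subsection{The cost of reaching a plane}
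Fix $0<|p|\leq K$ and $J=J_\mu$, with $0<\mu\leq C$. For $\kappa\geq0$ and $h>0$, set
\[
g(\kappa,h):=\inf\{M^\kappa(z):p\cdot z=h\},\qquad\bar g(\kappa):=\inf_{h>0}\frac{g(\kappa,h)}h=\lim_{h\to\infty}\frac{g(\kappa,h)}h .
\]
The last equality holds by subadditivity. By \eqref{Mpos}, for every $z$,
\begin{equation}\label{Mlow}
M^\kappa(z)\geq\kappa|z|\qquad\text{and}\qquad M^\kappa(z)\geq\bar g(\kappa)\,p\cdot z .
\end{equation}
The function $\bar g$ is nonnegative and concave, because each $m^\kappa(0,z)$ is concave in $\kappa$. Moreover,
\begin{equation}\label{ginc}
\bar g(\kappa')\geq\bar g(\kappa)+(\kappa'-\kappa)/|p|\quad\text{for }\kappa'\geq\kappa .
\end{equation}

\begin{lem}\label{bias}
If $0<\eta\leq1\wedge|p|$, $\eta\leq\kappa\leq K$ and $h\geq1$, then
\[
g(\kappa,h)\leq\bar g(\kappa+4\eta)\,h+C\log^N(3h/\eta)\,\eta^{-1-\sigma}.
\]
\end{lem}

\begin{proof}
Let $z$ attain $g(\kappa+\eta,2h)$. Then $\eta|z|\leq Ch/|p|$. By \eqref{length}, almost minimizing paths from $0$ to $z$ stay in $B_R$, with $R=Ch\eta^{-3}$. Each of them contains a point $x$ with $p\cdot x=p\cdot(z-x)=h$. Apply the first inequality of Proposition~\ref{fluct} to the pairs $(0,x)$ and $(x,z)$, with $s=\log(R/\eta)$, and take expectations. The exceptional event contributes at most $CRe^{-s}\leq C$. Hence
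\[
g(\kappa+\eta,2h)\geq2g(\kappa,h)-C\log^N(3h/\eta)\,\eta^{-1-\sigma}.
\]
Apply this with $2^jh$, $\eta_j=2^{-j/2}\eta$ and $\kappa_j=\kappa+\sum_{i<j}\eta_i\leq\kappa+4\eta$ in place of $h$, $\eta$ and $\kappa$. Divide by $2^{j+1}$ and sum over $j\geq0$. The errors are summable because $\sigma<1$.
\end{proof}

\subsection{Paths adapted to a slope}
We now put the preceding estimates into the form needed for \eqref{acp}.

\begin{prop}\label{paths}
There exist $C_0,C,c>0$ with the following property. Let $|p|\leq K$, $0<\eta\leq c$, $R\geq3$ and $s\geq\log(R/\eta)$. Set
\[
\lambda:=C_0\eta|\log\eta|,\qquad W:=s^N\eta^{-1-\sigma},
\]
and assume that $W\leq R$. Then the following hold with probability at least $1-e^{-s}$.
\begin{enumerate}
\item[(i)] For all $x,y\in B_R$, we have $m_{\Hb(p)+\lambda}(x,y)\geq p\cdot(y-x)-CW$.
\item[(ii)] If $\mu:=\Hb(p)-\lambda>0$, then each $y\in B_R$ is the final point of a path $\gamma$ such that
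\[
|\Delta\gamma|\leq CW\eta^{-2},\qquad\cL_\mu(\gamma)-p\cdot\Delta\gamma\leq-W,
\]
and $\cL_\mu(\gamma')-p\cdot\Delta\gamma'\leq CW$ for every terminal arc $\gamma'$ of $\gamma$.
\end{enumerate}
\end{prop}

\begin{proof}
For (i), apply Proposition~\ref{fluct} at the level $\Hb(p)+\eta$, with $\kappa=0$ and $2s$ in place of $s$. Then use $p\in\overline S_{\Hb(p)+\eta}$ and \eqref{mono}. We turn to (ii), with $J=J_\mu$.

\emph{Step 1. The choice of $\kappa$.} If $\bar g(\kappa)\geq1$ for a small $\kappa$, then $p\in\overline S_{\mu+C\kappa}$ by \eqref{Mlow} and \eqref{mono}. Hence $\bar g(c\lambda)<1$. By \eqref{ginc} and continuity, there is $\kappa_*\in[c\lambda,|p|]$ with $\bar g(\kappa_*)=1$. By concavity and \eqref{ginc},
\[
c\eta\leq1-\bar g\leq\tfrac12\quad\text{on }[\kappa_*/2,\,3\kappa_*/4].
\]
Thus $1-\bar g$ can be halved at most $C|\log\eta|$ times on this interval, whose length is at least $cC_0\eta|\log\eta|$. If $C_0$ is large, the interval contains some $[\kappa_1,\kappa_1+6\eta]$ such that $g_1:=\bar g(\kappa_1)$ and $g_2:=\bar g(\kappa_1+6\eta)$ satisfy
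\begin{equation}\label{pigeon}
g_1\geq\tfrac12,\qquad 1-g_2\geq c\eta,\qquad g_2-g_1\leq1-g_2 .
\end{equation}
Put $\kappa=\kappa_1+\eta$ and $h=C_1W/(1-g_2)$, with $C_1$ to be chosen. If $\eta$ is small enough in terms of $C_1$, then $h\leq R\eta^{-2}$.

\emph{Step 2. The path.} Let $z$ attain $g(\kappa+\eta,h)$. By Lemma~\ref{bias}, $M^{\kappa+\eta}(z)\leq g_2h+CW$, and so $|z|\leq Ch/\eta$. Apply Proposition~\ref{fluct} in the ball of radius $R\eta^{-5}$, with $Cs$ in place of $s$. With probability at least $1-e^{-2s}$, all $x,x'$ in this ball satisfy
\begin{equation}\label{twosided}
M^{\kappa_1}(x'-x)-CW\leq m^\kappa(x,x')\leq M^{\kappa+\eta}(x'-x)+CW .
\end{equation}
Let $\gamma$ be an almost minimizing path for $m^\kappa(y-z,y)$. It stays in the ball by \eqref{length}. Also $\cL^\kappa(\gamma)\leq g_2h+C_2W$, where $C_2$ does not depend on $C_1$. With $C_1=C_2+1$, we get $\cL^\kappa(\gamma)-p\cdot z\leq-W$.

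\emph{Step 3. The terminal arcs.} Let $\gamma'$ be a terminal arc and $t=p\cdot\Delta\gamma'$. By \eqref{twosided} and \eqref{Mlow}, we have $\cL^\kappa(\gamma')\geq-CW$, and the complementary initial arc costs at least $g_1(h-t)-CW$. In view of \eqref{pigeon},
\[
-CW\leq\cL^\kappa(\gamma')\leq(g_2-g_1)h+g_1t+CW\leq g_1t+CW .
\]
Since $g_1\geq\frac12$, it follows that $t\geq-CW$. Therefore $\cL^\kappa(\gamma')-t\leq-(1-g_1)t+CW\leq CW$. As $\cL_\mu\leq\cL^\kappa$, the proof is complete.
\end{proof}

\section{The approximate cell problem}\label{Ce}

\subsection{The sub-ballistic regime}
Only the following consequence of independence is needed on the flat spot.

\begin{lem}\label{flat}
Let $\delta\leq\frac13$, $s\geq|\log\delta|$ and $\lambda=2\varrho(s^{1/d}\delta)$. With probability at least $1-e^{-2s}$,
\[
H_*\big(B(y,C\lambda/\delta)\big)>-\lambda\quad\text{for all }|y|\leq\delta^{-3}.
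\]
\end{lem}

\begin{proof}
Let $r=\lambda/(s^{1/d}\delta)\geq2$. By \eqref{rho}, $\Prob[H_*(B_r)>-\lambda]\geq\frac12$. Given $C'$, if $C$ is large then a ball of radius $C\lambda/\delta-\sqrt d$ contains $C's$ translates of $B_r$ at mutual distance at least one. So its critical value exceeds $-\lambda$ with probability at least $1-2^{-C's}$. Now take a union bound over lattice centers.
\end{proof}

\subsection{The ballistic regime and the proof of Theorem~\ref{Tcell}}
Let $s'=C's$, with $C'$ large, and apply Proposition~\ref{paths} with $s'$ in place of $s$ and
\[
\eta=\big((s')^N\delta\big)^{2a},\qquad R=\delta^{-3}.
\]
We may assume that $\eta\leq c$, since otherwise the theorem follows from \eqref{vbounds}. Then $\eta\geq\delta^{1/2}$ and $W=\eta/\delta$, so the hypotheses of the proposition hold. Fix $p$, work on the event which it provides, and write $v=v^\delta(\cdot\,;p)$.

\emph{Step 1. The upper bound.} Let
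\[
w(y):=\inf_{x\in B_R}\big(m_{\Hb(p)+\lambda}(x,y)-p\cdot(y-x)\big).
\]
By part (i) of the proposition, $-CW\leq w\leq0$ in $B_R$. By \eqref{dual}, $H(p+Dw,y)\leq\Hb(p)+\lambda$. Hence $w-\eta|y|-(\Hb(p)+C\lambda)/\delta$ is a subsolution of \eqref{acp} in $B_R$. On $\partial B_R$ it is at most $-\eta R\leq v$. By comparison,
\[
-\delta v(0)\leq\Hb(p)+C\lambda+C\delta W\leq\Hb(p)+C\lambda .
\]

\emph{Step 2. The lower bound when $\mu=\Hb(p)-\lambda>0$.} Suppose that $-\delta v(0)<\mu-C_1\eta$, where $C_1$ exceeds the constant $C$ in part (ii). In the open set $U=\{-\delta v<\mu\}$, the function $p\cdot y+v(y)$ is a subsolution at the level $\mu$.

Let $y\in B_R$ satisfy $v(y)\geq v(0)$, and let $\gamma$ be the path from part (ii). We claim that $\gamma\subseteq U$. Otherwise, let $x$ be its last point outside $U$. Then $v(y)-v(x)>C_1\eta/\delta=C_1W$. But \eqref{dual}, applied to the terminal arcs after $x$, gives $v(y)-v(x)\leq CW$. This proves the claim.

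We may therefore apply \eqref{dual} to all of $\gamma$, and we find that $v(y-\Delta\gamma)\geq v(y)+W$. Starting from $y=0$, repeat this step $C/(\delta W)$ times. The points visited stay within $C\eta^{-2}/\delta\leq C\delta^{-2}<R$ of the origin, and we contradict the bound on $|\delta v|$ in \eqref{vbounds}. Thus $-\delta v(0)\geq\Hb(p)-C\lambda$.

\emph{Step 3. Conclusion.} By stationarity, Steps 1 and 2 apply at any point $y$. Take a union bound over the lattice points with $|y|\leq\delta^{-3}+\sqrt d$ and over a $\delta$-net of slopes. If $C'$ is large, the exceptional probability is at most $e^{-2s}$. By \eqref{vbounds} and the Lipschitz continuity of $\Hb$, the upper bound then holds for all $y$ and $p$ in the theorem, and the lower bound holds whenever $\Hb(p)\geq C\lambda$. Note that $\lambda\leq C(s^N\delta)^{2a}|\log\delta|$.

For the remaining slopes, \eqref{acp} and \eqref{vbounds} show that $H_*(B(y,r))\leq-\delta v^\delta(y;p)+C\delta r$ for every $r$. Lemma~\ref{flat} then gives $-\delta v^\delta(y;p)\geq-C\varrho(s^{1/d}\delta)$, which completes the proof.\qed

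\section{The homogenization error}\label{Ho}

Let $H^+:=H\vee0$, and let $u^\ep_+$ solve \eqref{HJ} with $H^+$ in place of $H$. The Hamiltonian $H^+$ satisfies (H1)--(H4), and also \eqref{cntl} if $H$ does. It has the same sets $S_\mu$ for $\mu>0$, and hence the same $\Hb$.

\begin{lem}\label{trunc}
Let $\ep$ be small and $|\log\ep|\leq s\leq1/\ep$. On the event of Lemma~\ref{flat} with $\delta=\ep$,
\[
0\leq u^\ep-u^\ep_+\leq C\varrho(s^{1/d}\ep)\quad\text{in }Q_1 .
\]
\end{lem}

\begin{proof}
The first inequality holds because $H\leq H^+$. Let $\lambda=2\varrho(s^{1/d}\ep)\leq C$. By Lemma~\ref{flat} there is $r=C\lambda$ such that $H_*(B(x/\ep,r/\ep))>-\lambda$ for all $|x|\leq\ep^{-2}$. We claim that, for these $x$ and all $0\leq t<t'$,
\begin{equation}\label{growth}
u^\ep(x,t')-u^\ep(x,t)\leq\lambda(t'-t)+2Lr .
\end{equation}
If not, then $u^\ep(\cdot,t')-\lambda t'>u^\ep(\cdot,t)-\lambda t$ throughout $B(x,r)$. So, in this ball, the maximum in
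\[
f:=\max_{t\leq\tau\leq t'}\big(u^\ep(\cdot,\tau)-\lambda\tau\big)
\]
is attained at times $\tau>t$. The subsolution inequality remains valid at a terminal time. Hence $\lambda+H(Df,\cdot/\ep)\leq0$ in $B(x,r)$, which contradicts the bound on the critical value.

Now let $w(x,t):=\sup_{\tau\geq0}\big(u^\ep(x,t+\tau)-\lambda(t+\tau)\big)$. By \eqref{growth},
\[
u^\ep-\lambda t\leq w\leq u^\ep-\lambda t+2Lr\quad\text{for }|x|\leq\ep^{-2}.
\]
As a supremum of subsolutions, $w$ satisfies $w_t+H(Dw,x/\ep)\leq0$. It is also nonincreasing in $t$. Together these give $w_t+H^+(Dw,x/\ep)\leq0$. Local comparison yields $w\leq u_+^\ep+2Lr$ in $Q_1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Thom}]
We may assume that $s^N\ep\leq c$, since $|u^\ep-u|\leq2L$ in $Q_1$. By Lemma~\ref{trunc}, it suffices to estimate $u^\ep_+-u$. We use the perturbed test function method of Evans~\cite{E}, as quantified by Capuzzo-Dolcetta and Ishii~\cite{CDI}; see also \cite[Lemma~7.1]{ACS}. Set
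\[
\delta=(\ep/s^N)^{1/2}\in[\ep,\ep^{1/2}],\qquad\alpha=(\ep/\delta)^{1/2}=(s^N\ep)^{1/4},\qquad K'=2L+3,
\]
and let $v(y;p)$ solve \eqref{acp} for $H^+$. Since $-\delta v\geq0$, the term containing $\varrho$ in Theorem~\ref{Tcell} is not needed for $H^+$. So, with probability at least $1-e^{-2s}$,
\[
|\delta v(y;p)+\Hb(p)|\leq E:=C(s^N\ep)^a|\log\ep|\quad\text{for }|p|\leq K',\ |y|\leq\ep^{-3/2}.
\]
By \eqref{vbounds}, $\ep v$ is bounded by $C\alpha^2$ and is $C\alpha^2$-Lipschitz in $p$. Define
\[
\widetilde u(x,t):=\max_{|p|\leq K'}\Big(u(x+\alpha p,t)+\ep v\Big(\frac x\ep;p\Big)-\frac\alpha2|p|^2\Big).
\]
This function is $C$-Lipschitz, and $|\widetilde u-u|\leq C\alpha$. Comparing with $p=0$ shows that every maximizer satisfies $|p|\leq2L+C\alpha<K'$.

Suppose that a smooth $\phi$ touches $\widetilde u$ from above at $(x_0,t_0)$, where $|x_0|<\ep^{-1/2}$ and $t_0>0$. Let $p_0$ be a maximizer there, and put $z_0=x_0+\alpha p_0$. Taking $p=(z-x)/\alpha$, we find that, near $(x_0,z_0,t_0)$,
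\[
u(z,t)+\ep v\Big(\frac x\ep;p_0\Big)-\frac{|z-x|^2}{2\alpha}-C\alpha\big(|x-x_0|+|z-z_0|\big)\leq\phi(x,t),
\]
with equality at that point. We apply \eqref{corner} twice, first in $(z,t)$ with $x=x_0$, and then in $x$ with $(z,t)=(z_0,t_0)$. For some $|q|,|q'|\leq C\alpha$, this gives
\[
\phi_t+\Hb(p_0+q)\leq0\qquad\text{and}\qquad H^+\Big(D\phi+q',\frac{x_0}\ep\Big)\leq\Hb(p_0)+E
\]
at $(x_0,t_0)$. Hence $\widetilde u_t+H^+(D\widetilde u,x/\ep)\leq E+C\alpha$ for $|x|<\ep^{-1/2}$. By local comparison, $u\leq u_+^\ep+E+C\alpha$ in $Q_1$.

The reverse inequality follows in the same way from the approximate supersolution
\[
\min_{|p|\leq K'}\Big(u(x-\alpha p,t)+\ep v\Big(\frac x\ep;p\Big)+\frac\alpha2|p|^2\Big).
\]
Since $\alpha\leq E$, the theorem is proved.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{Trate}]
Apply Theorem~\ref{Thom} with an admissible exponent larger than $a$, with $\ep=2^{-n}$ and $s=n\log2$. By the Borel--Cantelli lemma, its conclusion almost surely holds for all large $n$. Given $T$ and a small $\ep$, choose $\tau\in[T,2T]$ with $\ep/\tau=2^{-n}$. The function $\tau^{-1}u^\ep(\tau x,\tau t)$ solves \eqref{HJ} with parameter $2^{-n}$ and a $K$-Lipschitz datum, and $u$ scales in the same way. Since Theorem~\ref{Thom} is uniform in the datum, the result follows.
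\end{proof}

\section{Lower bounds for the error}\label{Lo}

\subsection{The flat spot}
\begin{proof}[Proof of Theorem~\ref{Tlow}(i)]
Here $u=0\leq u^\ep$. Let $V=1\wedge(-H(0,\cdot))$, $\lambda=\varrho(\ep)/2\leq1$ and $r=\lambda/\ep$. There is nothing to prove if $r\leq C$. This is always the case if $V$ has a zero in $[-1,1]^d$ with positive probability. So we assume that it almost surely has none, and that $r$ is large. By \eqref{rho}, we have $V\geq\lambda$ in $B_r$ with probability at least $\frac12$.

Choose $\Lambda\geq1$ such that $H(p,y)\leq\Lambda|p|-V(y)$ for $|p|\leq1$. Let $f(y)$ be the infimum of $\int_\gamma V/(2\Lambda)$, with respect to arclength, over paths from $y$ to $\Rd\setminus B_r$. Then $|Df|\leq V/(2\Lambda)$, and $f=0$ outside $B_r$. If $V\geq\lambda$ in $B_r$, the function
\[
w(x,t):=\ep f(x/\ep)\wedge\frac{\lambda t}2
\]
satisfies $w_t+\Lambda|Dw|\leq V(x/\ep)$ almost everywhere. By convexity, it does so in the viscosity sense. Hence $u^\ep(0,1)\geq\ep f(0)\wedge\lambda/2$.

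It remains to show that $f(0)\geq cr$ with probability at least $\frac34$. Call $z\in\Z^d$ good if $V\geq\lambda_0$ on $z+[-1,1]^d$. These events have a bounded range of dependence, and their probability tends to one as $\lambda_0\to0$. There are at most $C^n$ sets of $n$ lattice points which contain $0$ and are connected for the $|\cdot|_\infty$ adjacency. So, for a small fixed $\lambda_0$, with probability at least $\frac34$ at least half of the points of every such set are good.

For a path from $0$ to $\partial B_r$, the centers of the unit cubes which it meets form such a set, with $n\geq cr$. For each of these centers $z$, the path has length at least $\frac12$ in $z+[-1,1]^d$. These larger cubes have bounded overlap, so $f(0)\geq cr$.
\end{proof}

\subsection{The exponent cannot exceed one third}
We use two disjoint networks of channels, as in Hedlund's example~\cite{He}. The cheaper network alternates rapidly as the level $\mu$ varies, and changing networks has a fixed cost.

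\begin{proof}[Proof of Theorem~\ref{Tlow}(ii)]
\emph{Step 1. The networks.} Take two independent Poisson processes with the same intensity. Let $\Gamma_+$ and $\Gamma_-$ be the unions of the segments of length at most $2$ joining points of the first and of the second process, respectively. For $0<r\leq1$, set
\[
\chi(y):=r^{-1}\big(r\wedge\dist(y,\Gamma_-)-r\wedge\dist(y,\Gamma_+)\big)\in[-1,1].
\]
This field is stationary and $2/r$-Lipschitz. Its range of dependence is at most $7$. A dilation reduces the range to $1$ and changes $\ep$ only by a constant factor, so we ignore this point.

Call $z\in\Z^2\times\{0\}$ open if $B(z,\frac14)$ contains a point of each process and $\chi=\pm1$ on $\Gamma_\pm\cap B(z,2)$. As $d\geq3$, the sets $\Gamma_+$ and $\Gamma_-$ are almost surely disjoint. So the probability of being open is as close to one as we wish, if the intensity is large and then $r$ is small. A site process with a fixed range of dependence and density close to one dominates an independent one with density close to one~\cite{LSS}. Hence, with positive probability, there is an infinite open path with steps $e_1\pm e_2$. On this event, each of the sets $\{\chi=1\}$ and $\{\chi=-1\}$ contains an infinite polygonal curve whose velocity $q=(q_1,q')$ satisfies $|q'|\leq3q_1$.

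\emph{Step 2. The Hamiltonian.} Choose disjoint intervals $I_n=[\mu_n,\mu_n+l_n]\subseteq[1,3]$ with $l_n=n^{-2}$, and put $h_n=2^{-n}l_n$. Let
\[
f(\mu):=\frac{h_n}{2\pi}\sin\frac{\pi(\mu-\mu_n)}{h_n}\quad\text{on }I_n,
\]
and $f=0$ elsewhere. Then $f$ is $\frac12$-Lipschitz. For $\mu\geq0$, define
\[
\psi(\mu,y):=\mu+\big(\chi(y)f(\mu)\big)_++\big(1-\chi(y)^2\big)\mu ,
\]
so that $\psi\geq\mu$ and $\frac12\leq\partial_\mu\psi\leq\frac52$. With $\|p\|:=|p_1|+3|p'|$, define $H$ by $\psi(H(p,y),y)=\|p\|$.

Then (H1)--(H4) hold, and $H\geq H(0,\cdot)=0$. The strengthened level-set convexity of~\cite{ACS} holds too, since $H(\frac{p+q}2)\leq H(p)\vee H(q)-\frac1{10}|H(p)-H(q)|$.

We claim that $\Hb(\nu e_1)=\nu$ for $\nu>0$. We have $J_\mu=\psi(\mu,y)\,(|q_1|\vee\frac13|q'|)\geq\mu q_1$, which gives $\Hb(\nu e_1)\leq\nu$. Suppose that $\Hb(\nu e_1)<\mu<\nu$. By Proposition~\ref{paths}(i), with $\eta$ fixed and small, and the Borel--Cantelli lemma, almost surely
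\[
m_\mu(x,y)\geq\nu(y_1-x_1)-O(\log^NR)\quad\text{for }x,y\in B_R,\text{ as }R\to\infty .
\]
On the other hand, $\psi(\mu,\cdot)=\mu$ on at least one of the sets $\{\chi=\pm1\}$. Along the corresponding curve of Step~1 we have $\cL_\mu(\gamma)=\mu\,e_1\cdot\Delta\gamma$. This is a contradiction, and the claim follows.

For $u_0=x_1\vee3x_1$ we therefore have $u(x,t)=u_0(x-te_1)$, and $u(e_1,1)=0$.

\emph{Step 3. A subsolution.} Let $n$ be the least integer with $h_n^3l_n^{-2}=n^{-2}8^{-n}\leq\ep$, and write $h=h_n$ and $l=l_n$. Then
\begin{equation}\label{hsize}
h=n^{-4/3}\big(n^{-2}8^{-n}\big)^{1/3}\geq c\,\ep^{1/3}|\log\ep|^{-4/3}.
\end{equation}
Let $\Sigma_\pm$ consist of the endpoints of $I_n$ and the points of $I_n$ at which $\pm f=h/2\pi$. For a small constant $\kappa>0$, put
\[
\beta(\mu):=\kappa hl^{-2}(\mu-\mu_n)(\mu_n+l-\mu),\qquad P_\pm(x,t):=\max_{\mu\in\Sigma_\pm}\big(\mu(x_1-t)+t\beta(\mu)\big).
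\]
Let $P$ be the same maximum over all of $I_n$. Its maximizer is an endpoint or a critical point, and every point of $I_n$ is within $h$ of $\Sigma_\pm$. Hence, for $0\leq t\leq1$,
\begin{equation}\label{close}
0\leq P-P_\pm\leq\kappa h^3l^{-2}\leq\kappa\ep .
\end{equation}
Set $\xi(x)=0\vee(\chi(x/\ep)+\frac12)\wedge1$ and $w=\xi P_++(1-\xi)P_-$. We check that $w$ is a subsolution of the equation in \eqref{HJ} for $0<t<1$.

Let $\phi$ touch $w$ from above at $(x,t)$, and put $y=x/\ep$. Let $\mu_\pm$ be maximizers for $P_\pm$ there. Let $\bar\mu$ and $\bar\beta$ be the averages of $\mu_\pm$ and of $\beta(\mu_\pm)$ with weights $\xi(x)$ and $1-\xi(x)$. The function $\phi$ also touches from above the function obtained from $w$ by freezing $\mu_\pm$. In view of \eqref{close},
\[
-\phi_t=\bar\mu-\bar\beta,\qquad|D\phi-\bar\mu e_1|\leq2\kappa/r,
\]
and $D\phi=\bar\mu e_1$ if $|\chi(y)|>\frac12$. We must show that $\|D\phi\|\leq\psi(\bar\mu-\bar\beta,y)$. Recall that $\bar\mu\geq1$ and $0\leq\bar\beta\leq\kappa h/4$.

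If $|\chi(y)|\leq\frac12$, then $\psi(\bar\mu-\bar\beta,y)\geq\frac74(\bar\mu-\bar\beta)\geq\bar\mu+8\kappa/r$ for small $\kappa$, as required. If $\chi(y)>\frac12$, then $\bar\mu=\mu_+$. Either this is an endpoint of $I_n$, in which case $\bar\beta=0$ and we use $\psi(\bar\mu,y)\geq\bar\mu$, or else $f(\bar\mu)=h/2\pi$ and
\[
\psi(\bar\mu-\bar\beta,y)\geq\bar\mu-\bar\beta+\frac12\Big(\frac h{2\pi}-\frac{\bar\beta}2\Big)\geq\bar\mu .
\]
The case $\chi(y)<-\frac12$ is symmetric.

Since $w(\cdot,0)\leq u_0$, comparison gives $u^\ep\geq w$. By \eqref{close}, for $n\geq2$,
\[
u^\ep(e_1,1)\geq P(e_1,1)-\kappa h^3l^{-2}=\kappa h\big(\tfrac14-4^{-n}\big)\geq\kappa h/8 .
\]
Together with \eqref{hsize}, this completes the proof.
\end{proof}

\end{document}
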